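# Oracle-Efficient Estimation of Total Effects under Linearity and Causal Sufficiency

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the estimation of a total causal effect in a linear structural equation model with independent errors, when the causal structure is known only up to a maximally oriented partially directed acyclic graph (MPDAG). Guo and Perković (2022) showed that recursive least squares is optimal among smooth functions of the sample covariance. We remove the restriction on the competing estimators. We give the efficiency bound in closed form and show that one explicit correction of least squares attains it. The corrected estimator is regular and locally asymptotically minimax among all estimators, including those that are told the true graph and the error distributions. We assume only that the errors have finite, positive variances, and the guarantee is uniform over small Wasserstein neighbourhoods. We then drop the assumption that the MPDAG identifies the effect. Near every distribution, either the effect is not identified or it can be estimated at the root-$n$ rate, and a graphical criterion decides which. In the second case the oracle bound is again attained, except on a null set of coefficients, where it can be unattainable.

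**Keywords:** structural equation model, total effect, semiparametric efficiency, adaptive estimation, partially directed acyclic graph

## 1. Introduction

In a linear structural equation model (SEM), the variables $X=(X_j)_{j\in V}$ are generated along a directed acyclic graph (DAG) by

$$X_j=\sum_{i:\,i\to j}\gamma_{ij}X_i+\epsilon_j .$$

Causal sufficiency means that the errors $\epsilon_j$ are independent. The analyst usually knows only a class of Markov equivalent DAGs, possibly narrowed by background knowledge. Such a class is represented by an MPDAG $\mathcal G$ (Meek, 1995).

For every total effect identified given $\mathcal G$, Guo and Perković (2022) constructed a least squares estimator, called $\mathcal G$-regression. Their main theorem says that no consistent, differentiable function of the sample covariance has a smaller asymptotic covariance. They noted that estimators outside this class may do better, and that an efficient one could in principle be constructed, but they did not pursue it. We ask for an estimator with four properties.

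**Efficiency.** It is optimal among all estimators.

**Generality.** It needs no condition on the errors beyond those that define the model.

**Uniformity.** Its guarantee survives small changes of the distribution, including changes of the underlying DAG.

**Completeness.** It applies whenever the effect is identified near the true distribution, even if $\mathcal G$ alone does not identify it.

Our answer takes a simple form. There are explicit positive semidefinite matrices $W_j$, one for each vertex, such that the asymptotic covariance of $\mathcal G$-regression and the efficiency bound are

$$S^{\rm ls}=\sum_{j\in V}\sigma_j^2\,W_j,\qquad S^{\rm eff}=\sum_{j\in V}\frac{W_j}{\mathcal I_j}. \tag{1}$$

Here $\sigma_j^2$ is the variance of $\epsilon_j$, $\mathcal I_j\in(0,\infty]$ is its Fisher information for location, and $1/\infty=0$. The bound $S^{\rm eff}$ also holds for an oracle that knows the DAG and the error laws. Theorem 6 shows that it is attained without this knowledge, with the first three properties. Theorem 13 adds completeness.

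Section 2 reviews earlier work and Section 3 fixes notation. Section 4 relates the block-recursive form of the model to the matrices $W_j$. Section 5 defines the estimator, and Section 6 proves its optimality. Section 7 treats effects that the graph does not identify. The longer proofs are in the appendices.

## 2. Related work

Optimal covariate adjustment was characterized by Henckel et al. (2022) for linear SEMs and by Rotnitzky and Smucler (2020) for nonparametric models. In linear SEMs it is dominated by $\mathcal G$-regression, as are the estimators of Nandy et al. (2017). Mareis et al. (2026) derive influence functions for covariance-based estimators in confounded linear models.

Adaptation to an unknown error law is a classical subject. Bickel (1982) showed that regression slopes can be estimated adaptively. When the DAG is known and all Fisher informations are finite, pointwise attainment of $S^{\rm eff}$ is essentially his result, applied to each equation. Infinite information is covered for symmetric location by Stone (1975), for regression by Koul and Susarla (1983), and for multivariate location with known errors by Stone (1974).

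Our correction adapts the method of Newey (1988), who used a growing number of moment conditions. It can also be read as score matching (Hyvärinen, 2005; Feng et al., 2026). Finite-sample guarantees under symmetry are given by Gupta et al. (2023) and Compton and Schramm (2026). The new points in Theorem 6 are that not knowing the DAG costs nothing, that the information may be infinite in unknown directions, and that the exact constant holds uniformly over neighbourhoods with no smoothness or symmetry.

Non-Gaussian errors help to identify the DAG (Shimizu et al., 2006). Hoyer et al. (2008) described the DAGs compatible with a faithful distribution when only some errors are Gaussian. We use their description and extend it to unfaithful distributions through covered edge reversals (Chickering, 1995). Rothenhäusler et al. (2018) used such reversals similarly for partially linear models. Screening graphs by testing residuals appears in Pfister et al. (2018) and Wang et al. (2026).

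The work closest to Section 7 is Zhao (2026), who studies honest intervals in Gaussian models near a generic distribution with one absent edge. That paper also screens graphs on a small subsample, and bounds the error from a wrong graph by the statistics that test it. We prove a bound of this kind at an arbitrary, possibly non-Gaussian, distribution.

## 3. Linear SEMs, causal graphs and local risk

We write $|\cdot|$ for the Euclidean or Frobenius norm, $\preceq$ for the Loewner order, and $\mathbb E_n$ for the average over $n$ iid observations.

### 3.1 Linear SEMs and total effects

For a DAG $\mathcal D$ on $V$, let $\mathcal P_{\mathcal D}$ be the set of laws of $X=\Gamma^\top X+\epsilon$. Here $\gamma_{ij}=0$ unless $i\to j$ in $\mathcal D$, and the errors are independent with mean zero and variances $\sigma_j^2\in(0,\infty)$. Coefficients of edges may vanish.

Let $\Sigma=\mathbb EXX^\top$, and let $\Gamma_{\mathcal D}(\Sigma)$ collect the least squares coefficients of each $X_j$ on its parents $X_{{\rm Pa}(j)}$. Then $\Gamma=\Gamma_{\mathcal D}(\Sigma)$. Hence a pair $(\mathcal D,P)$ with $P\in\mathcal P_{\mathcal D}$ determines $\Gamma$ and the errors. We call such a pair a *model*.

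Fix treatments $A\subset V$ and an outcome $Y\in V\setminus A$. Let $\Gamma^\circ$ be $\Gamma$ with the columns in $A$ set to zero, and put

$$\Theta=(I-\Gamma^\circ)^{-1}=\sum_{r=0}^{|V|-1}(\Gamma^\circ)^r .$$

The total effect is the gradient of $x_A\mapsto\mathbb E[X_Y\mid{\rm do}(x_A)]$. It equals the polynomial $\tau(\Gamma)=\Theta_{A,Y}$. Its Jacobian with respect to $\Gamma_{{\rm Pa}(j),j}$ is $H_j=\Theta_{jY}\Theta_{A,{\rm Pa}(j)}$ for $j\notin A$, and $H_j=0$ for $j\in A$. The matrices in (1) are

$$W_j=H_j\,\Sigma_{{\rm Pa}(j)}^{-1}H_j^\top,$$

with $W_j=0$ if $j$ has no parents.

### 3.2 Causal graphs and identification

An MPDAG $\mathcal G$ is a partially directed acyclic graph closed under the orientation rules of Meek (1995). The class $[\mathcal G]$ consists of the DAGs that have the same adjacencies and unshielded colliders as $\mathcal G$ and contain its directed edges. Put

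$$\mathcal P_{\mathcal G}=\bigcup_{\mathcal D\in[\mathcal G]}\mathcal P_{\mathcal D},\qquad \mathcal E(P)=\{\mathcal D\in[\mathcal G]:P\in\mathcal P_{\mathcal D}\}.$$

The effect is *identified given* $\mathcal G$ if, for each $P\in\mathcal P_{\mathcal G}$, all DAGs in $\mathcal E(P)$ give the same effect.

**Theorem 1** (Perković, 2020; see Guo and Perković, 2022, §3.4). *The effect is identified given $\mathcal G$ if and only if no proper possibly causal path from $A$ to $Y$ starts with an undirected edge. If it is not identified, then some Gaussian law belongs to two models with DAGs in $[\mathcal G]$ and different effects.*

Here a path is proper if only its first vertex is in $A$. It is possibly causal if no edge of $\mathcal G$ points from a later to an earlier vertex of the path.

### 3.3 Fisher information

If $\epsilon_j$ has an absolutely continuous density $q_j$, put $\psi_j=-q_j'/q_j$ and $\mathcal I_j=\mathbb E\psi_j(\epsilon_j)^2$. Otherwise put $\mathcal I_j=\infty$. Terms with a factor $1/\infty$ are read as zero. We use three standard facts.

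- **(F1)** If $\mathcal I_j<\infty$, then $\mathbb E[f(\epsilon_j)\psi_j(\epsilon_j)]=\mathbb Ef'(\epsilon_j)$ for bounded $f$ with bounded continuous derivative.
- **(F2)** For every error law, $1/\mathcal I_j=\inf\{\mathbb Ef(\epsilon_j)^2: f\in C_c^\infty,\ \mathbb Ef'(\epsilon_j)=1\}$. This is Theorem 4.2 of Huber and Ronchetti (2009), with $C_c^1$ replaced by $C_c^\infty$ through mollification.
- **(F3)** $\sigma_j^2\mathcal I_j\ge1$, with equality exactly for Gaussian $\epsilon_j$.

### 3.4 Regularity and local risk

Let $d_W$ be the quadratic Wasserstein distance and $d_{BL}$ the bounded Lipschitz distance. Convergence in $d_W$ is equivalent to weak convergence together with uniform integrability of $|X|^2$.

**Definition 2.** A sequence of models $(\mathcal D_n,P_n)$, with $\mathcal D_n\in[\mathcal G]$ and effects $\tau_n$, *approaches* $P\in\mathcal P_{\mathcal G}$ if $d_W(P_n,P)\to0$. It is *local* if also $d_{BL}(P_n,P)=O(n^{-1/2})$. An estimator $\hat\theta_n$ is *regular* at $P$ if $\sqrt n(\hat\theta_n-\tau_n)$ has the same limit law along all local sequences.

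Local sequences include the usual $n^{-1/2}$ perturbations along Hellinger differentiable paths with converging second moments. They need not be contiguous.

A *loss* is a bounded continuous function $\ell\ge0$ on $\mathbb R^{A}$ whose sublevel sets are convex and symmetric about zero. The *local risk* of an estimator is

$$\mathcal R_\ell(\hat\theta,P)=\lim_{\delta\downarrow0}\ \limsup_{n\to\infty}\ \sup\ \mathbb E_{P'}\,\ell\big(\sqrt n(\hat\theta_n-\tau')\big).$$

The supremum is over all models $(\mathcal D',P')$ with $\mathcal D'\in[\mathcal G]$ and $d_W(P',P)\le\delta$, and $\tau'$ is the effect in that model. Note that the radius $\delta$ stays fixed while $n\to\infty$.

## 4. Block-recursive representation

The *buckets* $B_1,\dots,B_K$ are the connected components of the undirected part of $\mathcal G$. They can be ordered so that edges between buckets point forward. Let ${\rm Pa}(B_k)$ be the set of parents of $B_k$ that lie outside $B_k$, and put $Z_k=X_{{\rm Pa}(B_k)}$.

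**Proposition 3** (Guo and Perković, 2022, §§3.4 and 4). *Let $(\mathcal D,P)$ be a model with $\mathcal D\in[\mathcal G]$. Then ${\rm Pa}(j,\mathcal D)\setminus B_k={\rm Pa}(B_k)$ for every $j\in B_k$. Moreover,*

$$X_{B_k}=\Lambda_k^\top Z_k+e_k,\qquad e_k=T_k\epsilon_{B_k},$$

*where $T_k=(I-\Gamma_{B_k,B_k})^{-\top}$ and $\Lambda_k=\Gamma_{{\rm Pa}(B_k),B_k}T_k^\top$. The error $e_k$ is independent of all earlier buckets. If the effect is identified given $\mathcal G$, then*

$$\tau=F(\Lambda):=\Lambda_{A,D}\big[(I-\Lambda_{D,D})^{-1}\big]_{D,Y}.$$

*Here $\Lambda$ has blocks $\Lambda_k$ and zeros elsewhere, and $D$ is the set of ancestors of $Y$, including $Y$, in the subgraph of $\mathcal G$ induced by $V\setminus A$.*

Until the end of Section 6 we assume that the effect is identified given $\mathcal G$. Sums over $k$ run over the buckets with ${\rm Pa}(B_k)\neq\emptyset$.

The function $F$ is a polynomial in the blocks. Write $\dot F_k[\cdot]$ for its derivative in $\Lambda_k$, which we also regard as a matrix acting on vectorized arguments. For symmetric matrices $\Omega_k$ define

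$$\Phi\big((\Omega_k)_k\big)=\sum_k\dot F_k\big(\Omega_k\otimes\Sigma_{{\rm Pa}(B_k)}^{-1}\big)\dot F_k^\top .$$

This map is linear and preserves the Loewner order. The next identity is the reason why the unknown orientations inside a bucket cost nothing.

**Lemma 4.** *If $j$ lies in a bucket without external parents, then $H_j=0$. For every other bucket and every $\xi\in\mathbb R^{B_k}$,*

$$\dot F_k\big[\Sigma_{{\rm Pa}(B_k)}^{-1}Z_k(T_k\xi)^\top\big]=\sum_{j\in B_k}\xi_j\,H_j\Sigma_{{\rm Pa}(j)}^{-1}X_{{\rm Pa}(j)}. \tag{2}$$

*Consequently, $\Phi\big((T_k\,{\rm diag}(v_{B_k})T_k^\top)_k\big)=\sum_jv_jW_j$ for all $v_j\ge0$.*

**Proof.** Perturb $\Gamma_{{\rm Pa}(j),j}$ in a direction $h$, extended by zeros to $V$, where $j\in B_k$. No block other than $\Lambda_k$ can change, which gives the first claim.

Let $T_{k,j}$ be column $j$ of $T_k$. The derivative of $\Lambda_k$ is $uT_{k,j}^\top$, where $u=h_{{\rm Pa}(B_k)}+\Lambda_kh_{B_k}$. Since $h^\top X=u^\top Z_k+h_{B_k}^\top e_k$, we have $u=\Sigma_{{\rm Pa}(B_k)}^{-1}\Sigma_{{\rm Pa}(B_k),{\rm Pa}(j)}h_{{\rm Pa}(j)}$. The chain rule gives

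$$H_jh_{{\rm Pa}(j)}=\dot F_k[uT_{k,j}^\top].$$

Now take $h_{{\rm Pa}(j)}=\Sigma_{{\rm Pa}(j)}^{-1}X_{{\rm Pa}(j)}$. Because $Z_k$ is a subvector of $X_{{\rm Pa}(j)}$, this choice gives $u=\Sigma_{{\rm Pa}(B_k)}^{-1}Z_k$. Multiplying by $\xi_j$ and summing over $j$ proves (2).

For the last claim, let $\xi$ be independent of $X$, with centred uncorrelated coordinates of variances $v_j$. Compare the covariances of the two sides of (2). ∎

Guo and Perković (2022, §6.5) show that $\mathcal G$-regression has asymptotic covariance $\Phi(({\rm cov}\,e_k)_k)$. By Lemma 4 this equals $S^{\rm ls}$. Likewise,

$$S^{\rm eff}=\Phi\big((\Omega_k^*)_k\big),\qquad\Omega_k^*=T_k\,{\rm diag}\big((1/\mathcal I_j)_{j\in B_k}\big)T_k^\top. \tag{3}$$

## 5. Corrected recursive least squares

We treat each bucket separately and drop the index $k$. Fix a dense sequence $\omega_1,\omega_2,\dots$ in $\mathbb R^{B}$, and weights $a_r>0$ with $\sum_ra_r^2(1+|\omega_r|)^4\le1$. Let $m_n\to\infty$ at any rate, and define the features

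$$g(x)=\big(a_r\cos\omega_r^\top x,\ a_r\sin\omega_r^\top x\big)_{r\le m_n}.$$

Both $g$ and its Jacobian $\nabla g$ are bounded by $1$ and $1$-Lipschitz, whatever $m_n$ is. Put $\kappa_n=n^{-1/8}$ and $\rho_n=n^{1/4}$. For $Q$ positive definite and $M$ of full column rank, write

$$\Psi(M,Q)=(M^\top Q^{-1}M)^{-1},\qquad C(M,Q)=Q^{-1}M\,\Psi(M,Q).$$

**Definition 5** (Corrected $\mathcal G$-regression). Let $\hat\Sigma=\mathbb E_nXX^\top$. For each bucket with external parents, do the following.

1. Compute the least squares coefficients $\tilde\Lambda=\hat\Sigma_{{\rm Pa}(B)}^{-1}\hat\Sigma_{{\rm Pa}(B),B}$ and the residuals $\tilde e=X_B-\tilde\Lambda^\top Z$.
2. Let $\hat M=\mathbb E_n\nabla g(\tilde e)$, and let $\hat Q$ be the empirical covariance of $g(\tilde e)$ plus $\kappa_nI$. Put $\hat C=C(\hat M,\hat Q)$ and $\hat\Psi=\Psi(\hat M,\hat Q)$.
3. With $U=Z\,1\{|Z|\le\rho_n\}$, set
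$$\hat\Lambda=\tilde\Lambda+\hat\Sigma_{{\rm Pa}(B)}^{-1}\,\mathbb E_n\big[U\{g(\tilde e)-\mathbb E_ng(\tilde e)\}^\top\big]\,\hat C .$$

The estimator is $\hat\tau=F(\hat\Lambda)$, or zero if a required inverse does not exist.

Step 1 alone gives $\mathcal G$-regression. The correction uses only linear algebra. It involves no density estimation, no sample splitting and no search over DAGs.

## 6. Efficiency theory

We now state the main result.

**Theorem 6** (Efficiency among all estimators). *Suppose the effect is identified given the MPDAG $\mathcal G$. Let $\mathcal D\in[\mathcal G]$ and $P\in\mathcal P_{\mathcal D}$ be arbitrary, let $S^{\rm eff}$ be given by (1), and let $G\sim\mathcal N(0,S^{\rm eff})$.*

*(i) Every estimator $\hat\theta$ satisfies $\mathcal R_\ell(\hat\theta,P)\ge\mathbb E\ell(G)$ for every loss $\ell$. If $\hat\theta$ is regular at $P$, its limit law is that of $G$ plus an independent vector. Both statements remain true when $\mathcal D$ and the error laws are known.*

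*(ii) The estimator $\hat\tau$ is regular at $P$, with $\sqrt n(\hat\tau-\tau_n)\to_dG$ along every local sequence. Under $P$ it is asymptotically linear with influence function*

$$\zeta^*=\sum_{j:\,\mathcal I_j<\infty}\mathcal I_j^{-1}\,\psi_j(\epsilon_j)\,H_j\Sigma_{{\rm Pa}(j)}^{-1}X_{{\rm Pa}(j)} .$$

*(iii) $\mathcal R_\ell(\hat\tau,P)=\mathbb E\ell(G)$ for every loss $\ell$.*

By (ii), $S^{\rm eff}$ is the same for every $\mathcal D\in\mathcal E(P)$. Combining the theorem with (1) and (F3) shows exactly when least squares suffices.

**Corollary 7.** *We have $S^{\rm eff}\preceq S^{\rm ls}$. Equality holds if and only if $\epsilon_j$ is Gaussian for every $j$ with $H_j\ne0$.*

For generic coefficients, $H_j\neq0$ exactly when $j\notin A$ lies on a proper directed path from $A$ to $Y$ in $\mathcal D$. If the errors at those vertices come from one scale family, then $S^{\rm eff}=S^{\rm ls}/(\sigma^2\mathcal I)$. The first four families below are those in the simulations of Guo and Perković (2022).

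| Errors | Gaussian | logistic | $t_5$ | uniform | Laplace |
|---|---|---|---|---|---|
| $\sigma^2\mathcal I$ | $1$ | $\pi^2/9$ | $5/4$ | $\infty$ | $2$ |

In the uniform case, $\hat\tau-\tau=o_p(n^{-1/2})$.

We prove the lower bound in Section 6.1, analyse a single bucket in Section 6.2, and combine the buckets in Section 6.3.

### 6.1 Efficiency bound

**Lemma 8.** *Part (i) of Theorem 6 holds for every model $(\mathcal D,P)$, whether or not the effect is identified given $\mathcal G$.*

**Proof.** Keep $\mathcal D$ and the error laws fixed. Replace $\Gamma_{{\rm Pa}(j),j}$ by $\Gamma_{{\rm Pa}(j),j}+h_j/\sqrt n$ for those $j$ with $\mathcal I_j<\infty$, and leave the other equations unchanged. Coupling through the errors shows that this sequence is local.

Use the coordinates $\epsilon=(I-\Gamma)^\top X$ of the unperturbed model, in a causal order. Given the earlier coordinates, a perturbed coordinate has density $q_j(\cdot-h_j^\top X_{{\rm Pa}(j)}/\sqrt n)$. The other conditional laws do not change. The log likelihood ratio is therefore a sum over $j$ of the log likelihood ratios for perturbing equation $j$ alone.

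Each of these one-equation families is differentiable in quadratic mean, with score $X_{{\rm Pa}(j)}\psi_j(\epsilon_j)$. This follows by dominated convergence, because $\sqrt{q_j}$ has a square-integrable derivative and $\mathbb E|X|^2<\infty$. Each term thus has the usual quadratic expansion (van der Vaart, 1998, Theorem 7.2).

Scores of different equations are uncorrelated, since the later of the two factors $\psi_j(\epsilon_j)$ is centred and independent of the rest of the product. Hence the submodel is locally asymptotically normal, with block diagonal information ${\rm diag}(\mathcal I_j\Sigma_{{\rm Pa}(j)})$. The effect has derivative $h\mapsto\sum_jH_jh_j$, so the inverse information for it is $S^{\rm eff}$. The convolution and local asymptotic minimax theorems (van der Vaart and Wellner, 1996, Theorems 3.11.2 and 3.11.5) give the two claims. ∎

### 6.2 Asymptotics for one bucket

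Fix a model $(\mathcal D,P)$, a sequence approaching $P$, and a bucket. The quantities $\Sigma$, $\Lambda$, $T$ and $\Omega^*$ refer to $(\mathcal D,P)$. Under $P_n$, the block coefficient is $\Lambda_n$ and the error is $e=X_B-\Lambda_n^\top Z$. Since $\Lambda_n$ is a least squares coefficient, $\Lambda_n\to\Lambda$. Hence the law of $e$ converges weakly to its law under $P$.

With expectations under $P_n$, define

$$M_n=\mathbb E\nabla g(e),\qquad Q_n={\rm cov}\,g(e)+\kappa_nI,$$

and put $\Psi_n=\Psi(M_n,Q_n)$, $C_n=C(M_n,Q_n)$ and $\varphi_n(x)=C_n^\top\{g(x)-\mathbb Eg(e)\}$. Whenever $M_n$ has full column rank,

$$\mathbb E\nabla\varphi_n(e)=I,\qquad{\rm cov}\,\varphi_n(e)=\Psi_n-\kappa_nC_n^\top C_n. \tag{4}$$

Under $P$, also put $\varphi^*=T(\psi_j(\epsilon_j)/\mathcal I_j)_{j\in B}$. Its covariance is $\Omega^*$.

**Lemma 9.** *(a) For large $n$, $M_n$ has full column rank, and $\Psi_n\preceq\Omega^*+o(1)I$. In particular, $|C_n|=O(n^{1/16})$.*

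*(b) If $P_n\equiv P$, then $\mathbb E|\varphi_n(e)-\varphi^*|^2\to0$.*

**Proof.** (a) Fix $\eta>0$. By (F2) there are $f_j\in C_c^\infty$ such that

$$\varphi^0(x)=T\big(f_j((T^{-1}x)_j)\big)_{j\in B}$$

satisfies $\mathbb E\nabla\varphi^0(e)=I$ and ${\rm cov}\,\varphi^0(e)\preceq\Omega^*+\eta I$ under $P$.

Consider the seminorm $\{\mathbb Ef(e)^2+\mathbb E|\nabla f(e)|^2\}^{1/2}$ under $P$. By bounded convergence, the closed span of all the features contains the sine and cosine of every frequency. By Fourier inversion it then contains $x\mapsto f(w^\top x)$ for all $w$ and all $f\in C_c^\infty$. So it contains each coordinate of $\varphi^0$.

Approximate $\varphi^0$ from the span and renormalize its expected Jacobian. This gives a fixed matrix $C^0$, involving finitely many features, such that under $P$

$$\mathbb E[\nabla g(e)]^\top C^0=I,\qquad{\rm cov}\big(C^{0\top}g(e)\big)\preceq\Omega^*+2\eta I .$$

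Pad $C^0$ with zero rows. Weak convergence gives $M_n^\top C^0\to I$, so $M_n$ has full column rank for large $n$. The matrix $C=C^0(M_n^\top C^0)^{-1}$ satisfies $M_n^\top C=I$. By the Gauss–Markov inequality and $\kappa_n\to0$, eventually

$$\Psi_n\preceq C^\top Q_nC\preceq\Omega^*+3\eta I .$$

Finally, (4) gives $\kappa_n|C_n|^2\le{\rm tr}\,\Psi_n$.

(b) If $\mathcal I_j<\infty$, then (F1) and (4) show that $\mathbb E[\varphi_n(T\epsilon_B)\psi_j(\epsilon_j)]$ is column $j$ of $T$. Hence ${\rm cov}(\varphi_n(e),\varphi^*)=\Omega^*$, and

$$0\preceq{\rm cov}\big(\varphi_n(e)-\varphi^*\big)={\rm cov}\,\varphi_n(e)-\Omega^*\preceq\Psi_n-\Omega^*\preceq o(1)I. \qquad∎$$

The next two lemmas are proved in Appendix A. Write $U^\circ=U-\mathbb EU$.

**Lemma 10.** *Along every sequence approaching $P$, we have $\hat\Psi-\Psi_n=o_p(1)$ and*

$$\sqrt n(\hat\Lambda-\Lambda_n)=\Sigma_{{\rm Pa}(B)}^{-1}\,\sqrt n\,\mathbb E_n\big[U^\circ\varphi_n(e)^\top\big]+o_p(1).$$

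**Lemma 11.** *Along every local sequence, ${\rm cov}\,\varphi_n(e)\to\Omega^*$.*

### 6.3 Efficiency of the corrected estimator

**Proof of Theorem 6.** Part (i) is Lemma 8. Take any sequence approaching $P$. By Lemma 10 and the delta method,

$$\sqrt n(\hat\tau-\tau_n)=\sqrt n\,\mathbb E_n\zeta_n+o_p(1),\qquad\zeta_n=\sum_k\dot F_k\big[\Sigma_{{\rm Pa}(B_k)}^{-1}U_k^\circ\,\varphi_{n,k}(e_k)^\top\big].$$

The summands are centred. They are uncorrelated, because for $k<l$ the vector $\varphi_{n,l}(e_l)$ is centred and independent of $(Z_k,e_k,Z_l)$. Uniform integrability gives $\mathbb E|U_k^\circ-Z_k|^2\to0$. Therefore, by Lemma 9(a) and (3),

$$S_n:={\rm cov}\,\zeta_n=\Phi\big(({\rm cov}\,\varphi_{n,k}(e_k))_k\big)+o(1)\preceq S^{\rm eff}+o(1)I .$$

Also $|\zeta_n|=O(\rho_nn^{1/16})=o(\sqrt n)$ uniformly, so the Lindeberg condition holds. Hence every subsequence has a further subsequence along which

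$$S_n\to S\preceq S^{\rm eff}\qquad\text{and}\qquad\sqrt n(\hat\tau-\tau_n)\to_d\mathcal N(0,S). \tag{5}$$

For a local sequence, Lemma 11 gives $S=S^{\rm eff}$. If $P_n\equiv P$, then Lemma 9(b) and (2) give $\mathbb E|\zeta_n-\zeta^*|^2\to0$. This proves (ii).

By (5) and Anderson's lemma (van der Vaart, 1998, Lemma 8.5), every sequence approaching $P$ satisfies

$$\limsup_n\mathbb E\,\ell\big(\sqrt n(\hat\tau-\tau_n)\big)\le\mathbb E\ell(G).$$

Suppose that $\mathcal R_\ell(\hat\tau,P)>\mathbb E\ell(G)+\eta$ for some $\eta>0$. Then there are $n_1<n_2<\cdots$ and models within distance $1/r$ of $P$ whose risk at sample size $n_r$ exceeds $\mathbb E\ell(G)+\eta$. Using $(\mathcal D,P)$ at all other sample sizes yields a sequence that contradicts the last display. Together with (i), this proves (iii). ∎

**Remark 12.** Let $\hat S$ be $\Phi((\hat\Psi_k)_k)$ evaluated at $\hat\Lambda$ and $\hat\Sigma$. Lemmas 9 and 10 and (4) give $S_n-o_p(1)I\preceq\hat S\preceq S^{\rm eff}+o_p(1)I$. By (5), for any fixed $w$ and $\eta>0$, the interval

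$$w^\top\hat\tau\pm z_{1-\alpha/2}\big\{(w^\top\hat Sw+\eta)/n\big\}^{1/2}$$

has asymptotic coverage at least $1-\alpha$, uniformly over $d_W$-compact subsets of $\mathcal P_{\mathcal G}$.

## 7. Effects that the graph does not identify

Now let $\mathcal G$, $A$ and $Y$ be arbitrary. For example, $\mathcal G$ may be the complete undirected graph, which expresses no structural knowledge at all.

For a nonempty $\mathcal F\subseteq[\mathcal G]$, let $\mathcal G(\mathcal F)$ have the adjacencies of $\mathcal G$, with an edge directed exactly when all DAGs in $\mathcal F$ agree on it. Meek's rules are sound, so $\mathcal G(\mathcal F)$ is closed under them. It is thus an MPDAG, and $\mathcal F\subseteq[\mathcal G(\mathcal F)]\subseteq[\mathcal G]$.

Let $N$ be the set of vertices with non-Gaussian errors. By Lemma 16 below, it depends only on $P$. For $\mathcal D\in\mathcal E(P)$ put

$$\mathcal F(\mathcal D)=\{\mathcal D'\in[\mathcal G]:{\rm Pa}(j,\mathcal D')={\rm Pa}(j,\mathcal D)\text{ for all }j\in N\}.$$

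Define $\mathcal G_{P,\mathcal D}=\mathcal G(\mathcal F(\mathcal D))$ and $\mathcal G_P=\mathcal G(\mathcal E(P))$. The graph $\mathcal G_{P,\mathcal D}$ orients every edge at $N$ as in $\mathcal D$, so $[\mathcal G_{P,\mathcal D}]=\mathcal F(\mathcal D)$.

Call $(\mathcal D,P)$ *generic* if, for every $j\in N$,

- $\gamma_{ij}\ne0$ for each parent $i$ of $j$, and
- ${\rm cov}(X_i,\epsilon_j)\neq0$ for each child $i$ of $j$.

For given $\mathcal D$ and error laws, this excludes only the zeros of finitely many nonzero polynomials in $\Gamma$.

**Theorem 13.** *There is an estimator $\check\tau$, depending only on $\mathcal G$, $A$, $Y$ and the data, such that the following hold for every $P\in\mathcal P_{\mathcal G}$.*

*(i) Suppose the effect is not identified given $\mathcal G_{P,\mathcal D}$ for some $\mathcal D\in\mathcal E(P)$. Then every $d_W$-neighbourhood of $P$ contains a law that belongs to two models with different effects. No estimator is consistent throughout such a neighbourhood.*

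*(ii) Otherwise, $\sqrt n(\check\tau-\tau_n)=O_p(1)$ along every sequence approaching $P$.*

*(iii) If the effect is identified given $\mathcal G_P$, then $\check\tau$ is regular at $P$ with limit $G\sim\mathcal N(0,S^{\rm eff})$, and $\mathcal R_\ell(\check\tau,P)=\mathbb E\ell(G)$ for every loss. By Lemma 8, this is optimal.*

*(iv) If $(\mathcal D,P)$ is generic, then $\mathcal E(P)=\mathcal F(\mathcal D)$. Hence exactly one of (i) and (iii) applies.*

All the identification conditions can be checked with Theorem 1. If every error is non-Gaussian, each $\mathcal F(\mathcal D)$ is a singleton, so (ii) applies without any faithfulness assumption.

To define $\check\tau$, put $r=(I-\Gamma)^\top X$ and consider two measures of dependence among these residuals:

$$d(\Gamma,P)=\Big\|\mathbb E_Pe^{\mathrm it^\top r}-\prod_j\mathbb E_Pe^{\mathrm it_jr_j}\Big\|,\qquad s(\Gamma,P)=\sum_{j\ne l}\big\|\mathbb E_P[r_le^{\mathrm itr_j}]\big\| .$$

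The norms are $L^2$ norms in $t$ under the standard normal law. Split the data into a pilot sample of size $n_0=\lceil\sqrt n\rceil$ and two halves of the remainder. Denote their empirical laws by $\mathbb P_0,\mathbb P_1,\mathbb P_2$, and their second moment matrices by $\hat\Sigma_0,\hat\Sigma_1,\hat\Sigma_2$.

1. Let $\hat{\mathcal E}=\{\mathcal D\in[\mathcal G]:d(\Gamma_{\mathcal D}(\hat\Sigma_0),\mathbb P_0)\le n_0^{-1/4}\}$.
2. If the effect is identified given $\mathcal G(\hat{\mathcal E})$, apply Definition 5 with this graph to all the non-pilot data.
3. Otherwise, choose $\hat{\mathcal D}\in\hat{\mathcal E}$ to minimize $s(\Gamma_{\mathcal D}(\hat\Sigma_1),\mathbb P_2)$, and return $\tau(\Gamma_{\hat{\mathcal D}}(\hat\Sigma_1))$.

If a step is undefined, return zero. Theorem 13 is proved in Appendix B. The following example shows that the oracle bound cannot be attained at every distribution covered by (ii).

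**Example 14.** Let $\mathcal G$ be $A-Y$, and let $X_A$ and $X_Y$ be independent logistic variables. Both DAGs belong to $\mathcal E(P)$, both give the effect zero, and (ii) applies. The oracle bound is $0$ for $Y\to A$ and $1/(\sigma_A^2\mathcal I_Y)>0$ for $A\to Y$. By Lemma 8, the positive bound constrains the local risk of every estimator at $P$. So no estimator matches the oracle for $Y\to A$.

## 8. Discussion

For effects identified by an MPDAG, Theorem 6 determines the first-order efficiency bound under the model assumptions alone and attains it. Least squares is fully efficient exactly when the relevant errors are Gaussian. Once the effect is identified, learning the remaining orientations or the error laws brings no first-order gain.

For arbitrary effects, Theorem 13 decides at every distribution whether locally uniform root-$n$ estimation is possible. We have not determined the exact local minimax constant at the non-generic distributions covered by part (ii) but not by part (iii).

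Our results are asymptotic, with the graph fixed. The tuning constants in Section 5 were chosen to keep the proofs short, and we make no claim about finite-sample performance. Unlike $\hat\tau$, the estimator $\check\tau$ enumerates $[\mathcal G]$, which can be expensive.

## Appendix A. Proofs for asymptotic efficiency

All bounds here are independent of the number of features. We repeatedly use that an average of $n$ iid centred arrays $\xi$ has mean squared Frobenius norm $\mathbb E|\xi|^2/n$.

**Lemma 15.** *Let $(M,Q)$ and $(M',Q')$ be sequences with $|M|,|M'|\le1$ and $Q,Q'\succeq\kappa_nI$. Suppose $\Psi(M,Q)=O(1)$ and $|M-M'|+|Q-Q'|=O(n^{-1/2})$. Then $M'$ eventually has full column rank, and*

$$|\Psi(M',Q')-\Psi(M,Q)|+|C(M',Q')-C(M,Q)|=O(n^{-1/8}).$$

*The same holds with $O_p$ in place of $O$.*

**Proof.** We have $|Q'^{-1}-Q^{-1}|\le\kappa_n^{-2}|Q-Q'|$. Hence $Q^{-1}M$ and $M^\top Q^{-1}M$ change by $O(n^{-1/2}\kappa_n^{-2})=o(1)$. The latter matrix has fixed dimension and a bounded inverse, so its inverse exists after the change and moves by the same order. Since $|Q^{-1}M|\le\kappa_n^{-1}$, the matrix $C$ changes by $O(n^{-1/2}\kappa_n^{-3})=O(n^{-1/8})$. ∎

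### A.1 Proof of Lemma 10

Put $\Delta=\tilde\Lambda-\Lambda_n$, so that $\tilde e=e-\Delta^\top Z$. The weak law for uniformly integrable arrays gives

$$\hat\Sigma\to_p\Sigma,\qquad\mathbb E_n[U^\circ Z^\top]\to_p\Sigma_{{\rm Pa}(B)}. \tag{6}$$

Since $Z$ and $e$ are independent and centred, $\mathbb E_n[Ze^\top]=O_p(n^{-1/2})$. Hence $\Delta=O_p(n^{-1/2})$.

The maps $g$, $\nabla g$ and $gg^\top$ are bounded and Lipschitz. Their averages over $\tilde e$ therefore differ from their expectations over $e$ by $O_p(n^{-1/2})$. Lemmas 9(a) and 15 now give

$$|\hat\Psi-\Psi_n|+|\hat C-C_n|=O_p(n^{-1/8}),\qquad|\hat C|=O_p(n^{1/16}).$$

Because $\hat M^\top\hat C=I$, we also have $M_n^\top\hat C=I+O_p(n^{-7/16})$.

Write $g^\circ=g-\mathbb Eg(e)$, and let $\Xi$ be the empirical average in Step 3 of Definition 5. Then

$$\Xi=\mathbb E_n[U^\circ g^\circ(\tilde e)^\top]-(\mathbb E_nU^\circ)\big(\mathbb E_ng^\circ(\tilde e)\big)^\top,$$

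and the last term is $O_p(n^{-1})$. Taylor's theorem gives

$$\big|g^\circ(\tilde e)-g^\circ(e)+\nabla g(e)\Delta^\top Z\big|\le|\Delta|^2|Z|^2/2 .$$

As $|U^\circ|\le2\rho_n$, this remainder contributes $O_p(\rho_n/n)$ to $\Xi$.

Next, the array $U^\circ\otimes Z\otimes\{\nabla g(e)-M_n\}$ is centred, by independence, and has second moment $O(\rho_n^2)$. Replacing $\nabla g(e)$ by $M_n$ in the linear term thus also costs $O_p(\rho_n/n)$. We obtain

$$\Xi=\mathbb E_n[U^\circ g^\circ(e)^\top]-\mathbb E_n[U^\circ Z^\top]\,\Delta M_n^\top+O_p(n^{-3/4}).$$

The first term on the right is $O_p(n^{-1/2})$. Multiplying by $\hat C$ and using the bounds above gives

$$\Xi\hat C=\mathbb E_n[U^\circ\varphi_n(e)^\top]-\mathbb E_n[U^\circ Z^\top]\,\Delta+o_p(n^{-1/2}).$$

Here the first term is $O_p(n^{-1/2})$, because ${\rm cov}\,\varphi_n(e)$ is bounded. Finally, $\hat\Lambda-\Lambda_n=\Delta+\hat\Sigma_{{\rm Pa}(B)}^{-1}\Xi\hat C$. By (6), the terms in $\Delta$ cancel up to $o_p(n^{-1/2})$. ∎

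### A.2 Proof of Lemma 11

We first show that $\Lambda_n-\Lambda=O(n^{-1/2})$. Let $u(Z)$ be $Z$ with its coordinates clipped at a level so high that ${\rm cov}_P(u(Z),Z)$ is invertible. With $\varphi^0$ as in the proof of Lemma 9, put

$$h(L)={\rm cov}_P\big(u(Z),\ \varphi^0(X_B-L^\top Z)\big).$$

Then $h(\Lambda)=0$, and the derivative of $h$ at $\Lambda$ is the invertible map $\Delta\mapsto-{\rm cov}_P(u(Z),Z)\Delta$.

At $L=\Lambda_n$, the same covariance computed under $P_n$ vanishes, by independence. The functions involved are uniformly bounded and Lipschitz, so $h(\Lambda_n)=O(d_{BL}(P_n,P))=O(n^{-1/2})$. Since $\Lambda_n\to\Lambda$, the claim follows.

Consequently, the laws of $e$ under $P_n$ and under $P$ are $O(n^{-1/2})$ apart in $d_{BL}$. Let a superscript $P$ mark quantities computed under $P$ with the same $m_n$ and $\kappa_n$. Testing against arrays of unit norm gives

$$|M_n-M_n^P|+|Q_n-Q_n^P|=O(n^{-1/2}).$$

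By Lemmas 9(a) and 15 and (4), ${\rm cov}\,\varphi_n(e)-{\rm cov}_P\,\varphi_n^P(e)\to0$. The second covariance tends to $\Omega^*$ by Lemma 9(b). ∎

## Appendix B. Proofs for Section 7

We use two classical results.

*The Darmois–Skitovich theorem* (Kagan et al., 1973, Theorem 3.1.1). If the $\epsilon_j$ are independent and $\sum_jb_j\epsilon_j$ is independent of $\sum_jc_j\epsilon_j$, then $\epsilon_j$ is Gaussian whenever $b_jc_j\ne0$.

*Chickering's theorem* (1995, Theorem 2). Call an edge $i\to l$ *covered* if ${\rm Pa}(l)={\rm Pa}(i)\cup\{i\}$. Any DAG $\mathcal D$ can be turned into a Markov equivalent DAG $\mathcal D'$ by successively reversing covered edges. Each edge on which the two differ is reversed once, no other edge is reversed, and all intermediate graphs are Markov equivalent DAGs.

We call such a sequence a *chain*. A chain between members of $[\mathcal G]$ stays in $[\mathcal G]$.

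Consider a linear SEM with errors $r_j$, viewed as linear forms in $X$. Reversing a covered edge $i\to l$ with coefficient $\gamma$ changes only two least squares residuals:

$$r_l^{\rm new}=r_l+\gamma r_i,\qquad r_i^{\rm new}=r_i-\gamma\,\frac{{\rm var}\,r_i}{{\rm var}\,r_l^{\rm new}}\;r_l^{\rm new}. \tag{7}$$

### B.1 The DAGs compatible with a distribution

**Lemma 16.** *Let $\mathcal D\in\mathcal E(P)$ have errors $\epsilon$ and non-Gaussian set $N$.*

*(a) If $\mathcal D'\in\mathcal E(P)$ has errors $\epsilon'$, then $\epsilon_j'=\epsilon_j$ for all $j\in N$. In particular, $N$ depends only on $P$.*

*(b) $\mathcal F(\mathcal D)\subseteq\mathcal E(P)$, with equality if $(\mathcal D,P)$ is generic.*

*(c) Every chain between two members of $\mathcal E(P)$ stays in $\mathcal E(P)$.*

**Proof.** (a) Write $\epsilon'=R\epsilon$. After both vectors are standardized, $R$ is orthogonal. For $j\in N$, the Darmois–Skitovich theorem shows that column $j$ has exactly one nonzero entry, say in row $i$. By orthogonality, row $i$ has no other nonzero entry. So $\epsilon_i'=c\,\epsilon_j$ for some $c\ne0$.

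The coefficient of $X_i$ in $\epsilon_i'$ is one, so $i\in\{j\}\cup{\rm Pa}(j,\mathcal D)$. Also ${\rm cov}(X_i,\epsilon_i')>0$, whereas the parents of $j$ are independent of $\epsilon_j$. Hence $i=j$ and $c=1$. Exchanging the two DAGs shows that they have the same non-Gaussian set.

(b) A chain from $\mathcal D$ to a member of $\mathcal F(\mathcal D)$ reverses only edges with both ends outside $N$. In (7), the two new residuals are then jointly Gaussian, uncorrelated and independent of the other errors. Each reversal therefore stays in $\mathcal E(P)$.

Conversely, suppose $(\mathcal D,P)$ is generic, and let $\mathcal D'\in\mathcal E(P)$ and $j\in N$. If $i\to j$ in $\mathcal D$, then $\gamma_{ij}'=\gamma_{ij}\neq0$ by (a), so $i\to j$ in $\mathcal D'$. If $j\to i$ in $\mathcal D$, then ${\rm cov}(X_i,\epsilon_j')\ne0$, so $i$ is not a parent of $j$ in $\mathcal D'$. Thus $\mathcal D'\in\mathcal F(\mathcal D)$.

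(c) Suppose the current DAG of a chain ending at $\mathcal D'\in\mathcal E(P)$ is in $\mathcal E(P)$, with errors $r$. Let the next reversed edge be $i\to l$, with coefficient $\gamma$. Then $l\to i$ in $\mathcal D'$.

- If $i,l\notin N$, argue as in (b).
- If $l\in N$, then $r_l=\epsilon_l'$ does not involve $X_i$, so $\gamma=0$.
- If $i\in N$, then $\gamma\,{\rm var}\,r_i={\rm cov}(X_l,r_i)={\rm cov}(X_l,\epsilon_i')=0$. The first equality holds because the edge is covered.

Reversing an edge with coefficient zero changes no error. ∎

Taking $N=\emptyset$ in (b) shows that a Gaussian law in $\mathcal P_{\mathcal G}$ belongs to $\mathcal P_{\mathcal D}$ for every $\mathcal D\in[\mathcal G]$.

### B.2 Screening and stability

We use two elementary properties of $d$ and $s$. First, both are Lipschitz in $\Gamma$ on bounded sets, with constants controlled by the second moment of the law. Second, for $\Gamma$ in a bounded set and chosen independently of the sample, replacing $P_n$ by an empirical law of $n'$ points changes them by $O_p(n'^{-1/2})$. The second property follows by bounding the variance for each $t$ and integrating.

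**Lemma 17.** *Along every sequence approaching $P$, the event $\mathcal D_n\in\hat{\mathcal E}\subseteq\mathcal E(P)$ has probability tending to one.*

**Proof.** Let $\Gamma_n$ be the true coefficient matrix. Then $d(\Gamma_n,P_n)=0$. As in Appendix A.1, $\Gamma_{\mathcal D_n}(\hat\Sigma_0)-\Gamma_n=O_p(n_0^{-1/2})$. So the statistic for $\mathcal D_n$ is $O_p(n_0^{-1/2})$.

For $\mathcal D\notin\mathcal E(P)$, the statistic converges in probability to $d(\Gamma_{\mathcal D}(\Sigma),P)$. This limit is positive, because independent residuals would put $P$ in $\mathcal P_{\mathcal D}$. ∎

The next lemma bounds the error caused by a wrong DAG by the dependence among its residuals.

**Lemma 18.** *Suppose the effect is identified given $\mathcal G_{P,\mathcal D}$ for every $\mathcal D\in\mathcal E(P)$. Fix $\mathcal D,\mathcal D'\in\mathcal E(P)$. There are $c,L>0$ with the following property. Let $P'\in\mathcal P_{\mathcal D}$ have coefficients $\Gamma$, and let*

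$$\Sigma^*=(I-\Gamma)^{-\top}{\rm diag}(v)(I-\Gamma)^{-1},\qquad\Gamma'=\Gamma_{\mathcal D'}(\Sigma^*).$$

*If $d_W(P',P)\le c$ and $|\Sigma^*-\Sigma|\le c$, then $|\tau(\Gamma')-\tau(\Gamma)|\le L\,s(\Gamma',P')$.*

**Proof.** Put $\eta=s(\Gamma',P')$. It suffices to prove that $\tau(\Gamma')-\tau(\Gamma)=O(\eta)$ along any sequence with $P'\to P$ and $\Sigma^*\to\Sigma$. Along such a sequence $v\to\sigma^2$, the vector of error variances of $(\mathcal D,P)$.

*Step 1: the residuals at $N$ nearly agree.* Put $\epsilon=(I-\Gamma)^\top X$ and $\epsilon'=(I-\Gamma')^\top X=R\epsilon$. Since $\mathcal N(0,\Sigma^*)\in\mathcal P_{\mathcal D'}$, the matrix $R\,{\rm diag}(v)R^\top$ is diagonal.

Fix $j\in N$. By Lemma 16(a), $R$ converges to an invertible matrix whose $j$th row and column are the $j$th unit vector. Write $a=(R_{jl})_{l\ne j}$, $u=(R_{lj})_{l\neq j}$ and $R_-=R_{-j,-j}$. Then $a\to0$, and $R_-$ has an invertible limit. Diagonality gives $v_jR_{jj}u+R_-{\rm diag}(v_{-j})a=0$. Hence

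$$u=-b/\sigma_j^2+o(|a|),\qquad\text{where } b=R_-\,{\rm diag}(\sigma^2_{-j})\,a .$$

For fixed $t$, uniform integrability of $|\epsilon|^2$ gives

$$\mathbb E_{P'}\big[\epsilon_{-j}e^{\mathrm ita^\top\epsilon_{-j}}\big]=\mathrm it\,{\rm diag}(\sigma_{-j}^2)\,a+o(|a|).$$

Let $\chi$ be the characteristic function of the $j$th error of $(\mathcal D,P)$. Using $\epsilon'_{-j}=u\epsilon_j+R_-\epsilon_{-j}$ and the independence of the errors under $P'$, we get

$$\begin{aligned}\mathbb E_{P'}\big[\epsilon_{-j}'e^{\mathrm it\epsilon_j'}\big]&=u\,\mathbb E_{P'}\big[\epsilon_je^{\mathrm it\epsilon_j'}\big]+\mathbb E_{P'}\big[e^{\mathrm itR_{jj}\epsilon_j}\big]\,R_-\,\mathbb E_{P'}\big[\epsilon_{-j}e^{\mathrm ita^\top\epsilon_{-j}}\big]\\&=\mathrm i\big\{\chi'(t)/\sigma_j^2+t\chi(t)\big\}\,b+o(|a|).\end{aligned}$$

The continuous function in braces vanishes identically only for a Gaussian error. Also, $|b|$ is at least a constant multiple of $|a|$. Fatou's lemma therefore gives $|a|=O(\eta)$.

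So the linear form $\epsilon_j'-R_{jj}\epsilon_j$ has coefficients of order $O(\eta)$. Its coefficient of $X_j$ is $1-R_{jj}$. Hence $\epsilon_j'-\epsilon_j$ also has coefficients of order $O(\eta)$.

*Step 2: following a chain.* Take a chain from $\mathcal D$ to $\mathcal D'$. It stays in $\mathcal E(P)$ by Lemma 16(c). For each DAG on it, compute coefficients, residuals $r_j$ and covariances under $\mathcal N(0,\Sigma^*)$. We show by induction that $r_j-\epsilon_j'=O(\eta)$ for all $j\in N$, and that each reversal changes the effect by $O(\eta)$. Step 1 starts the induction.

Consider the reversal of $i\to l$, with coefficient $\gamma$, in the current DAG $\mathcal D''$.

Suppose first that $i,l\notin N$. The residuals at $N$ do not change. Both DAGs lie in $\mathcal F(\mathcal D'')=[\mathcal G_{P,\mathcal D''}]$, so by identification the effect does not change either.

If $l\in N$, then $\gamma=O(\eta)$, because $\epsilon_l'$ does not involve $X_i$. If $i\in N$, then

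$$\gamma\,{\rm var}\,r_i={\rm cov}(X_l,r_i)={\rm cov}(X_l,\epsilon_i')+O(\eta)=O(\eta).$$

In these two cases, (7) shows that all residuals change by $O(\eta)$. So do the coefficient matrix and the polynomial $\tau$. This completes the induction. ∎

### B.3 Proof of Theorem 13

Part (iv) follows from Lemma 16(b).

**Part (i).** By Theorem 1, there are $\mathcal D_1,\mathcal D_2\in\mathcal F(\mathcal D)$ that give different effects for some Gaussian law. That law also belongs to $\mathcal P_{\mathcal D}$.

Consider the SEMs on $\mathcal D$ with arbitrary coefficients $\Gamma'$ and errors $c_j\epsilon_j$, where $c_j>0$. Let $P'$ be the law and $\Sigma'$ the covariance. The difference

$$\tau(\Gamma_{\mathcal D_1}(\Sigma'))-\tau(\Gamma_{\mathcal D_2}(\Sigma'))$$

is a rational function of $(\Gamma',c)$ that is not identically zero. It is therefore nonzero at points arbitrarily close to $(\Gamma,1)$. The corresponding laws $P'$ are arbitrarily close to $P$ in $d_W$, and they have the same non-Gaussian set. By Lemma 16(b), both $\mathcal D_1$ and $\mathcal D_2$ belong to $\mathcal E(P')$.

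**Part (iii).** On the event of Lemma 17,

$$\mathcal D_n\in[\mathcal G(\hat{\mathcal E})]\subseteq[\mathcal G_P].$$

So the effect is identified given $\mathcal G(\hat{\mathcal E})$, and Step 2 is used. By Theorem 6 applied to $\mathcal G_P$, the matrix $S^{\rm eff}$ is the same for all DAGs in $\mathcal E(P)$.

The graph $\mathcal G(\hat{\mathcal E})$ takes finitely many values and is independent of the remaining $n-o(n)$ observations. For each value $\mathcal G'$, the proof of Theorem 6 applies along those $n$ for which $\mathcal D_n\in[\mathcal G']\cap\mathcal E(P)$. It gives the limit $G$ along local sequences, and the upper risk bound along all sequences approaching $P$. Averaging over the pilot sample preserves both conclusions. The passage from sequences to $\mathcal R_\ell$ is as in Section 6.3, and Lemma 8 gives equality.

**Part (ii).** Work again on the event of Lemma 17. If Step 2 is used, tightness follows from (5) by the same conditioning.

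For Step 3, let $v_j$ be the average of the squared true errors $\epsilon_j^2$ under $\mathbb P_1$, and put

$$\Sigma^*=(I-\Gamma_n)^{-\top}{\rm diag}(v)(I-\Gamma_n)^{-1}.$$

Then $\Sigma^*\to_p\Sigma$ and $\Gamma_{\mathcal D_n}(\Sigma^*)=\Gamma_n$. The difference $\hat\Sigma_1-\Sigma^*$ involves only averages of the products $\epsilon_j\epsilon_l$ with $j\neq l$. It is therefore $O_p(n^{-1/2})$, without any fourth moment assumption.

Since the two halves are independent, every $\mathcal D\in[\mathcal G]$ satisfies

$$s\big(\Gamma_{\mathcal D}(\hat\Sigma_1),\mathbb P_2\big)=s\big(\Gamma_{\mathcal D}(\Sigma^*),P_n\big)+O_p(n^{-1/2}).$$

The first term on the right vanishes for $\mathcal D=\mathcal D_n$, which belongs to $\hat{\mathcal E}$. Hence the minimizer satisfies $s(\Gamma_{\hat{\mathcal D}}(\Sigma^*),P_n)=O_p(n^{-1/2})$. Applying Lemma 18 to the finitely many pairs in $\mathcal E(P)$ gives

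$$\tau\big(\Gamma_{\hat{\mathcal D}}(\Sigma^*)\big)-\tau_n=O_p(n^{-1/2}).$$

Replacing $\Sigma^*$ by $\hat\Sigma_1$ adds another $O_p(n^{-1/2})$. ∎
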